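# Online Allocation and Pricing: Constant Regret Without a Unique Optimum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study online allocation when the consumption of an action is random and is seen only after the action is taken. The policy RABBI re-solves a linear program (LP) in each period and plays the highest-scoring action. Its constant-regret guarantee for menu pricing currently carries a uniqueness requirement, which we remove. We also obtain constant regret for every finite customer-choice model with generic fares, at all budgets, and we characterize the ties that RABBI tolerates regardless of the size of the noise. No unconditional theorem holds under customer choice: RABBI can lose order $\sqrt T$ under every tie-breaking rule, and a complexity barrier applies to all efficient policies. Finally, we obtain logarithmic regret for bandits with knapsacks at degenerate budgets.

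## 1. Introduction

A seller who posts a price, or offers an assortment, does not know how much inventory the decision will use. The optimal policy solves a dynamic program whose size is exponential in the number of resources. A practical alternative is to re-solve an LP in which consumption is replaced by its mean.

Vera, Banerjee and Gurvich (2021), henceforth VBG, proposed one such policy, RABBI. They stated constant-regret guarantees for probing, menu pricing and pricing with customer choice. Their 2026 erratum revises the pricing proof. According to its abstract, it adds a uniqueness requirement and has implications for the choice model as well.

We ask whether uniqueness is needed. Optimal solutions of the LP can differ in variance, which the LP does not see, and our results identify when this matters.

**Meta-theorem.** *Greedy re-solving has constant regret, at every horizon and budget, if the noise that distinguishes optimal LP solutions can be corrected at no cost, or if there is no such noise. This is always so in network pricing and in probing, and it is so for generic fares under any choice model. It fails for some choice models, and then the regret can be of order $\sqrt T$.*

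## 2. Preliminaries and Overview

### 2.1 Problem Settings and Results

There are $d$ resources with initial budget $B\in\mathbb R_+^d$. Periods $t=T,\dots,1$ are indexed by time to go, and $B^t$ is the remaining budget. In each period a type $j\in[n]$ arrives independently with probability $p_j>0$, and the controller picks an action from a finite set $\mathcal A_j$.

Action $a$ returns a fresh sample of a reward and a consumption vector. The reward has mean $r_a\in[-1,1]$. The consumption $W_a\in[0,1]^d$ has law $\nu_a$ and mean $w_a$. Each type has a null action, with no reward and no consumption.

Only *available* actions may be played. Availability at budget $b$ implies $W_a\le b$ almost surely, and $a$ is available whenever $b_i\ge1$ for all $i$ with $w_{ai}>0$. *Regret* is the expected gap to the optimal non-anticipative policy that knows the distributions.

**Dynamic Pricing.** An action is a price, and $W_a$ is a fixed vector $A_j$ times a Bernoulli variable.

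**Online Probing.** The resources are a hiring budget and a probing budget. One may reject, accept, or probe and then accept if the revealed reward lies in a chosen subset of its $m$ possible values. The respective consumptions are $(0,0)$, $(1,0)$ and $(\text{Bernoulli},1)$.

**Customer Choice.** An action is a priced assortment. It sells product $k$, which consumes $A_k$, with probability $\pi_{ak}$, and otherwise sells nothing.

**The LP.** For $a\in\mathcal A_j$ put $\xi_a=(e_j,W_a)$ and $m_a=\mathbb E\xi_a$. Each resource $i$ contributes a slack column $(0,e_i)$ with reward zero. Letting $o$ range over all columns, define for $s=(z,b)\ge0$

$$P(s)=\max\Big\{\sum_o r_ox_o:\ \sum_o x_om_o=s,\ x\ge0\Big\}.$$

RABBI solves this LP at $\hat s_t=(tp,B^t)$ and plays an action of the arriving type with the largest $x_a$. It plays null if that action is unavailable.

More generally, a policy is *greedy* if there are $\varepsilon>0$ and $t_0\ge1$ with the following property. In each period $t\ge t_0$, the actions it would take for the various types all have $x_a\ge\varepsilon t$ in some optimal solution at $\hat s_t$. Such actions are available once $t_0$ is large.

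RABBI is greedy under any tie-breaking, with $\varepsilon=\min_jp_j/|\mathcal A_j|$. So is VBG's two-stage probing rule, with $\varepsilon=\min_jp_j/(3\cdot2^m)$.

**Faces and ties.** Let $\Lambda=\{\lambda:\lambda\cdot m_o\ge r_o\ \forall o\}$ be the dual polyhedron.

- A *face* $F$ is the set of columns tight at some $\lambda\in\Lambda$. We write $\operatorname{span}F$ for the span of these columns.
- A *tie* on $F$ is a vector $y$ supported on $F$ with $\sum_oy_om_o=0$. A column is *tied on* $F$ if it lies in the support of a tie on $F$.
- A *wall* is the face tight along a bounded edge $[\lambda,\lambda']$ of $\Lambda$. It is *unbalanced* if some tie on it has $\sum_ay_a\operatorname{Var}((\lambda-\lambda')\cdot\xi_a)\neq0$.

We use two conditions. Each allows both degenerate and multiple optima.

> **(A)** If action $a$ is tied on a face $F$, then $\xi_a-m_a\in\operatorname{span}F$ almost surely.
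>
> **(U)** For each $b$, all optimal solutions at $(p,b)$ give the same measure $\sum_ax_a\nu_a$.

**Theorem 1 (Constant Regret).** *Every greedy policy has regret bounded independently of $T$ and $B$ in each of the following cases:*

*(a) every dynamic pricing instance;*

*(b) every online probing instance;*

*(c) every instance satisfying (A);*

*(d) every instance satisfying (U).*

*In any customer-choice model with one fare per product, (U) holds for all fare vectors outside finitely many hyperplanes.*

Generic fares do not make the optimum unique. For example, with independent demands, offering $\{1,2\}$ and $\emptyset$ once each has the same expected sales as offering $\{1\}$ and $\{2\}$ once each.

**Theorem 2 (Necessity).**

*(a) If some wall is unbalanced, then RABBI has regret $\Omega(\sqrt T)$ for some tie-breaking rule and some budgets proportional to $T$.*

*(b) Fix $p$, the means $(r_a,w_a)$, and for each $a$ the subspace spanned by the support of $W_a-w_a$. Then (A) holds if and only if, on every instance with these data, RABBI has bounded regret under every tie-breaking rule.*

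**Theorem 3 (Limits Under Customer Choice).**

*(a) There is a one-type choice model with six resources in which RABBI has regret $\Omega(\sqrt T)$, along a sequence of horizons and budgets, under every tie-breaking rule.*

*(b) Fix $\beta>0$, and let $N$ be the size of a choice model. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no policy running in time $\operatorname{poly}(N,T)$ has regret at most $\operatorname{poly}(N)\,T^{1/2-\beta}$ on all choice models.*

Part (a) refutes the unconditional customer-choice theorem originally stated by VBG (Theorem 6 of the arXiv version).

**Theorem 4 (Distribution Learning).** *Consider a one-type instance satisfying (U), with unknown distributions and 1-sub-Gaussian rewards. The policy of Section 6 has regret $O(1)$ under full feedback and $O(\log T)$ under bandit feedback, uniformly in $B$.*

### 2.2 Overview of our Framework

We use two benchmarks. The first, in Section 3, is a family of dynamic programs, each of which ignores noise in certain directions. A greedy trajectory almost never returns to a dual vertex that it has left far behind, so we can ignore more directions as time passes. An interchange argument then shows that the benchmark loses almost nothing by playing the greedy action first.

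The second, in Section 5, draws all consumption from a single Poisson process, which the offline controller sees in advance. Plans with the same consumption law read the same points, so foresight cannot exploit a tie between them.

### 2.3 Related Work

**Online Packing.** When consumption is known before acting, constant regret at degenerate budgets is due to Arlotto and Gurvich (2019), Bumpensanti and Wang (2020), and Vera and Banerjee (2021). We borrow the greedy rule and the period-by-period accounting of losses from the last of these and from VBG.

**Pricing and Choice.** The closest work is VBG with its erratum. We measure regret against the optimal policy and do not use their histogram benchmark. Jasin and Kumar (2012) obtain constant regret with customer choice under non-degeneracy. Chen, Liu, Wang and Zhou (2024) ask whether such a condition can be removed for assortment optimization; Theorem 1 does so for generic fares. Pricing alone can also be approached by converting prices into accept/reject decisions, as in Maglaras and Meissner (2006).

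**Probing.** Theorem 1(b) recovers a statement of VBG with a new proof. One is needed: with one type and a non-binding probing budget, their relaxation is the deterministic LP, which can exceed the optimal value by order $\sqrt T$.

**Bandits With Knapsacks.** For general stochastic consumption, the logarithmic bounds of Flajolet and Jaillet (2015) and of Li, Sun and Ye (2021) assume non-degeneracy. Theorem 4 assumes (U) instead. The $\sqrt T$ lower bounds of Sankararaman and Slivkins (2021) use instances that vary with $T$, whereas our distributions are fixed. Optimistic LPs are due to Agrawal and Devanur (2014).

**Techniques.** Our second benchmark is an information relaxation (Brown, Smith and Sun 2010) built on a Poisson time change (Kurtz 1980). Interchange arguments are classical in scheduling. We also use the bound of Hoffman (1952): for a fixed matrix, the distance from a point to a nonempty system of linear inequalities is at most a constant times its violation, uniformly in the right-hand side.

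## 3. Control Policies via Nested Relaxations

Constants $C,c>0$ depend only on the instance and on $(\varepsilon,t_0)$, and may change between lines. Let $\tau(s)$ be the sum of the type coordinates of $s$, and let $\mathcal V$ be the set of vertices of $\Lambda$. Fix $M\ge2$ with $M\ge1+\|\lambda\|_\infty$ for all $\lambda\in\mathcal V$.

Duality gives $P(s)=\min_{\lambda\in\mathcal V}\lambda\cdot s$. For any optimal $x$ at $s$,

$$g_\lambda(s):=\lambda\cdot s-P(s)=\sum_ox_o(\lambda\cdot m_o-r_o).\tag{1}$$

**Definition 1 (Reduction).** Assign to each face $F$ a subspace $K_F\subseteq\operatorname{span}F\cap\ker\tau$, increasing in $F$. Actions $a,a'\in F$ are *twins* if $\xi_a$ and $\xi_{a'}$ can be coupled so that $\xi_a-\xi_{a'}\in K_F$. The assignment is a *reduction* if, for every face $F$ and action $a\in F$, some linear functional $\ell$ satisfies:

- $\ell$ vanishes on $K_F$, and $\ell(m_a)=1$;
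- for $o\in F$ we have $\ell(m_o)\in\{0,1\}$, with value $1$ only if $o$ is a twin of $a$.

**Proposition 1.** *If a reduction exists, every greedy policy has bounded regret, even against a controller that knows the arrival sequence.*

### 3.1 Offline Benchmarks and Bellman Inequalities

For nonempty $D\subseteq\mathcal V$, let $\lambda_D$ be the average of $D$. Let $F(D)$ be its face, which consists of the columns tight at every $\lambda\in D$. Let $\Delta$ be the least positive value of $\lambda_D\cdot m_o-r_o$ over all $D$ and $o$. Put

$$\Lambda_D=\{\mu:\ \|\mu\|_\infty\le M,\ \ \mu_i\ge0\text{ for each resource }i,\ \ \mu-\lambda_D\perp K_{F(D)}\}.$$

For states with $\tau(s)\in\mathbb N$, whose coordinates may be negative, define

$$V_D(s)=\begin{cases}\min_{\mu\in\Lambda_D}\mu\cdot s,&\tau(s)=0,\\[2pt] \max_a\{r_a+\mathbb EV_D(s-\xi_a)\},&\tau(s)\ge1.\end{cases}$$

The maximum runs over the actions of all types, regardless of availability.

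**Lemma 1.**

1. *If $D'\subseteq D$, then $V_{D'}\ge V_D$.*
2. *$V_D(s)\le\lambda\cdot s$ for every $\lambda\in D$.*
3. *$V_D$ is $M$-Lipschitz in $\|\cdot\|_1$ on each level set of $\tau$, and $V_D(s+u)=V_D(s)+\lambda_D\cdot u$ for $u\in K_{F(D)}$.*
4. *Let $s=(z,b)\ge0$ with $z$ integral. Then $V_D(s)\ge P(s)-C\sqrt{\tau(s)}$. Moreover, $V_D(s)$ bounds the value of any policy with budget $b$ facing a known arrival sequence with type counts $z$.*

*Proof.* The points of $D$ differ by vectors orthogonal to $\operatorname{span}F(D)$. Hence $D\subseteq\Lambda_D$, and $\Lambda_{D'}\subseteq\Lambda_D$ when $D'\subseteq D$. Items 1–3 follow by induction on $\tau(s)$.

The terminal value at $(0,b')$ is at least $-M\|(b')^-\|_1$. For the first claim in item 4, play a rounding of an optimal LP solution that preserves the type counts. Its expected overdraft is $O(\sqrt{\tau(s)})$. For the second claim, copy the given policy, which ends with $b'\ge0$. ∎

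**Lemma 2 (Interchange).** *There is $\delta\in(0,\varepsilon\Delta)$ with the following property. Let $\hat s=(tp,b)$ and $s=(z,b)\ge0$, with $z$ integral, $\tau(s)=t$ and $\|s-\hat s\|_1\le\delta t$. Suppose $g_\lambda(\hat s)\le\delta t$ for all $\lambda\in D$, and $x_a\ge\varepsilon t$ for an optimal $x$ at $\hat s$. Then*

$$V_D(s)\le r_a+\mathbb EV_D(s-\xi_a)+Ce^{-ct}.$$

*Proof.* Write $F=F(D)$ and $V=V_D$. By (1), $x$ has mass at most $\delta t/\Delta<\varepsilon t$ outside $F$. Thus $a\in F$, and the functional of Definition 1 satisfies $\ell(\hat s)\ge(\varepsilon-C\delta)t$.

Put $\mu=\lambda_D-\theta\ell$. If $\theta>0$ is small, then $\mu\in\Lambda_D$, and $\mu\cdot m_o\ge r_o$ for every column other than the twins of $a$. One $\theta$ works for all of the finitely many pairs $(D,a)$. Choosing $\delta$ small after $\theta$ gives

$$\mu\cdot s\le P(s)-\theta\varepsilon t/2.$$

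Run an optimal policy for $V$ from $s$. Let its actions be $a_1,a_2,\dots$, its increments $\xi^1,\xi^2,\dots$, and its states $s^1,s^2,\dots$. The process

$$Y_k=V(s^k)-V(s)+\sum_{i\le k}\big(r_{a_i}+\mu\cdot(\xi^i-m_{a_i})\big)$$

is a martingale with bounded increments. We have $V(s^t)\le\mu\cdot s^t$. So if no twin of $a$ is played, then

$$Y_t\le\mu\cdot s-V(s)\le-\theta\varepsilon t/2+C\sqrt t.$$

By Azuma's inequality, this has probability at most $Ce^{-ct}$.

Now let $L(s')=V(s')-r_a-\mathbb EV(s'-\xi_a)$, which is at most $C$ by Lemma 1(3). Let $a'$ be the optimal action at $s'$.

If $a'$ is a twin of $a$, then $L(s')=0$. This follows from Lemma 1(3) and $\lambda_D\cdot(m_a-m_{a'})=r_a-r_{a'}$.

Otherwise, if $\tau(s')\ge2$, then $V(s'-\xi_a)\ge r_{a'}+\mathbb E[V(s'-\xi_a-\xi_{a'})\mid\xi_a]$. This gives $L(s')\le\mathbb EL(s'-\xi_{a'})$.

By induction, $L(s)\le C\,\mathbb P[\text{no twin of }a\text{ is played}]$. ∎

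### 3.2 From Relaxations to Online Policies

Run a greedy policy, with actions $a_t$. Let $Z^t$ count the types arriving in periods $t,\dots,1$, and put $s_t=(Z^t,B^t)$. The vectors

$$\zeta_t=\hat s_{t-1}-\hat s_t+m_{a_t}$$

are bounded martingale differences for the online filtration. Define the surviving vertices

$$D_t=\{\lambda\in\mathcal V:\ g_\lambda(\hat s_u)\le\delta u\text{ for all }u\ge t\}.$$

**Lemma 3.** *For $t\ge t_0$, with probability at least $1-Ce^{-ct}$, the set $D_t$ contains every vertex that is optimal at $\hat s_t$.*

*Proof.* Suppose $g_\lambda(\hat s_t)=0$ but $\lambda\notin D_t$. Let $k>t$ be the least index with $g_\lambda(\hat s_k)>\delta k$. Let $\lambda_u$ be an optimal vertex at $\hat s_u$, chosen by a fixed rule.

For $t<u<k$, equation (1) and $\delta<\varepsilon\Delta$ show that $a_u$ is tight at both $\lambda$ and $\lambda_u$. Therefore

$$g_\lambda(\hat s_{u-1})\ge(\lambda-\lambda_u)\cdot\hat s_{u-1}=g_\lambda(\hat s_u)+(\lambda-\lambda_u)\cdot\zeta_u.$$

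Since $g_\lambda$ changes by at most $C$ per period, summing gives

$$\sum_{t<u<k}(\lambda-\lambda_u)\cdot\zeta_u\le-\delta k+C.$$

For fixed $\lambda$ and $k$, Azuma's inequality bounds the probability of this event by $Ce^{-ck}$. Sum over $\lambda$ and $k>t$. ∎

*Proof of Proposition 1.* Call $t$ *bad* if $t<t_0$, or $\|Z^t-tp\|_1>\delta t$, or the conclusion of Lemma 3 fails. Let $\sigma\ge0$ be the largest bad index. By Lemma 3 and Hoeffding's inequality, $\mathbb E\sigma\le C$.

Reveal the arrival sequence at the outset. The event $\{t>\sigma\}$ is then known at the start of period $t$, and Lemma 2 applies on it with $D=D_t$. Passing from $D_t$ to its subset $D_{t-1}$ can only increase the benchmark. With $t'=\min(\sigma+1,T)$, telescoping yields

$$\mathbb EV_{D_T}(s_T)\le\mathbb E\sum_{t>\sigma}r_{a_t}+C+\mathbb EV_{D_{t'}}(s_\sigma).$$

The set $D_{t'}$ contains a vertex $\lambda$ optimal at $\hat s_{t'}$. Hence

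$$V_{D_{t'}}(s_\sigma)\le\lambda\cdot s_\sigma\le P(\hat s_{t'})+M\|s_\sigma-\hat s_{t'}\|_1\le C(\sigma+1).$$

The mean rewards of the last $\sigma$ periods total at least $-\sigma$. Lemma 1(4) completes the proof. ∎

## 4. Dynamic Pricing and Online Probing

We prove Theorem 1(a)–(c) by exhibiting reductions.

**Dynamic Pricing.** Let $K_F$ be spanned by the vectors $(0,A_j)$ for which $F$ contains two type-$j$ actions with different mean consumption. These vectors lie in $\operatorname{span}F$. All type-$j$ actions in $F$ are twins, because either they have the same consumption law or $(0,A_j)\in K_F$. For an action of type $j$, take $\ell(z,b)=z_j$. ∎

**Online Probing.** Let $U=\{u\in\mathbb R^2:(0,u)\in\operatorname{span}F\}$. If $(1,0)\in U$, take $K_F=\operatorname{span}F\cap\ker\tau$ and $\ell=\tau$. All actions in $F$ are then twins.

Otherwise, classify actions by the law of $W_a-w_a$. There is one deterministic class, and one class for each acceptance probability $q\in(0,1)$ of a probe. Let $K_F$ be spanned by the differences $m_a-m_{a'}$ of actions of $F$ in the same class. These subspaces increase with $F$, and actions in the same class are twins.

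It suffices to show that every tie has total weight zero on each class. The indicator of a class then extends to the required functional $\ell$.

A tie has total weight zero on each type. So a type whose actions in $F$ share one mean contributes zero to every class.

If some type has two means, then $U$ is a line spanned by a vector $(\theta,1)$. Each such type has exactly two means: either $(0,0)$ and $(\theta,1)$, or $(1,0)$ and $(\theta+1,1)$. If $\theta$ is an integer, all these actions are deterministic and we are done.

If $\theta$ is not an integer, all these probes lie in the class $q=\theta\bmod1$, and $F$ contains no slack column. The probing-budget row of the tie then shows that class $q$ has weight zero. The deterministic class carries the remaining weight, which is zero. ∎

**Condition (A).** Let $F^\circ$ be the set of columns tied on $F$. Each $o\in F\setminus F^\circ$ has a functional $\ell_o$ equal to $1$ on $m_o$ and $0$ on the other columns of $F$.

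Add a small positive multiple of $\sum_o\ell_o$ to a dual point with face $F$. This shows that $F^\circ$ is a face. Its columns remain tied on it, so (A) places the noise of its actions in $\operatorname{span}F^\circ$.

Take $K_F=\operatorname{span}F^\circ\cap\ker\tau$, which increases with $F$. All tied actions are twins. For an untied action $a$, use $\ell_a$. For a tied action, use $\tau-\sum_{a'}\ell_{a'}$, where the sum is over the untied actions of $F$. ∎

## 5. Customer Choice

We now prove Theorem 1(d). A *rule* assigns one action to each type, and the rules form a one-type instance. Its LP solutions project onto those of the original LP, preserving the reward and the measure $\nu(x)=\sum_ax_a\nu_a$. So (U) is inherited.

A greedy policy uses a rule with weight at least $\varepsilon t$ in an optimal solution. To see this, subtract $\varepsilon tp_j$ from its action for each type $j$ and decompose the remainder into rules. The benchmark below ignores availability, so we may assume $n=1$.

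In this section a *plan* $x\ge0$ is indexed by actions only, and $m(x)=\sum_ax_am_a$. For $s=(t,b)\ge0$ define

$$h(t',b')=-M\big(|t'|+\|(b')^-\|_1\big),\qquad e_s(x)=P(s)-r\cdot x-h(s-m(x)).$$

**Lemma 4.** *We have $e_s(x)\ge|t-\|x\|_1|$. Under (U), for any plans $x,\hat x$ there is a plan $x'$ with*

$$\nu(x')=\nu(x),\qquad r\cdot x'=r\cdot x,\qquad\|x'-\hat x\|_1\le C\big(e_s(x)+e_s(\hat x)\big).$$

*Proof.* Let $\omega=-h(s-m(x))/M$ be the constraint violation of $x$. An optimal dual vertex gives $r\cdot x\le P(s)+(M-1)\omega$. Thus $e_s(x)$ bounds both $\omega$ and $P(s)-r\cdot x$.

By Hoffman's bound, there are optimal plans $y$ and $\hat y$ within $Ce_s(x)$ of $x$ and within $Ce_s(\hat x)$ of $\hat x$. By (U), $\nu(\hat y)=\nu(y)$, and also $r\cdot\hat y=r\cdot y$.

The conditions $x'\ge0$, $\nu(x')=\nu(x)$, $r\cdot x'=r\cdot x$ form a feasible finite-dimensional linear system. The point $\hat y$ violates it by at most $Ce_s(x)$. Apply Hoffman's bound again. ∎

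### 5.1 Offline Benchmark

Let $\bar\nu=\sum_a\nu_a$ and $q_a=d\nu_a/d\bar\nu$. Choose versions of these densities that satisfy everywhere the linear relations among the $\nu_a$. Let $\Pi$ be a Poisson process on $[0,1]^d\times\mathbb R_+$ with intensity $\bar\nu\otimes\mathrm{Lebesgue}$. Define

$$S(x)=\sum_{(w,u)\in\Pi:\ u\le\sum_ax_aq_a(w)}(1,w),$$

$$\Phi(s;\Pi)=\sup_{x\ge0}\{r\cdot x+h(s-S(x))\},\qquad\varphi(s)=\mathbb E\Phi(s;\Pi).$$

Then $\mathbb ES(x)=m(x)$, and $S(x)$ depends on $x$ only through $\nu(x)$.

For $k\ge1$, let $G_k$ be the event that

$$\|S(x)-m(x)\|_1\le C_0(k+\|x\|_1)^{3/4}\quad\text{for all }x\ge0.$$

For a suitable $C_0$ we have $\mathbb P[G_k^c]\le Ce^{-c\sqrt k}$. Indeed, apply Bernstein's inequality to the compound Poisson vector $S(x)$ at each integer $x$ and take a union bound. Monotonicity of $S$ extends the estimate to real $x$.

On $G_k$, the bounds $M\ge2$ and $r_a\le1$ give $h(s)\le\Phi(s;\Pi)\le Mt+Ck$. Consequently $\|\Phi(s;\Pi)\|_{L^2}\le C(1+t)$ whenever all $b_i\ge-1$. Also $0\le\varphi(0,b)\le C$ for $b\ge0$, and $\varphi$ is $M$-Lipschitz.

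### 5.2 Bellman Inequalities and Regret Analysis

Define the Bellman loss $L(s,a)=\varphi(s)-r_a-\mathbb E\varphi(s-\xi_a)$.

**Lemma 5.** *For $s=(t,b)\ge0$ with $t\ge1$, we have $0\le L(s,a)\le C$. Under (U) there is a constant $C_1$ such that*

$$\hat x_a\ge C_1\big(e_s(\hat x)+t^{3/4}\big)\ \text{ for some plan }\hat x\quad\Longrightarrow\quad L(s,a)\le Ce^{-c\sqrt t}.$$

*Proof.* Let $\mathbf 1_a$ be the unit plan on $a$. Let $\Theta$ be the first $\theta$ at which $S(\theta\mathbf 1_a)\ne0$, and put $\xi=S(\Theta\mathbf 1_a)$. Delete this point from $\Pi$ and move every other point $(w,u)$ to $(w,u-\Theta q_a(w))$. Call the result $\Pi'$, with associated sums $S'$.

By the strong Markov property of the Poisson process, $\Theta$, $\xi$ and $\Pi'$ are independent. Their laws are those of a unit exponential, $\xi_a$ and $\Pi$. Moreover, $S(x+\Theta\mathbf 1_a)=\xi+S'(x)$.

Hence $r_a\Theta+\Phi(s-\xi;\Pi')$ is the supremum defining $\Phi(s;\Pi)$, restricted to plans with $x_a\ge\Theta$. The difference

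$$\Gamma=\Phi(s;\Pi)-r_a\Theta-\Phi(s-\xi;\Pi')$$

is therefore nonnegative, and its mean is $L(s,a)$. The bound $L\le C$ follows from the Lipschitz property.

On $G_t$, the objective at $x$ differs from $P(s)-e_s(x)$ by at most $C(t+\|x\|_1)^{3/4}$. An optimal LP plan gives $\Phi\ge P(s)-Ct^{3/4}$. Since $\|x\|_1\le t+e_s(x)$, every $x$ within $1$ of the supremum has $e_s(x)\le Ct^{3/4}$.

Lemma 4 replaces such an $x$ by a plan $x'$ with the same objective. If $C_1$ is large, then $x'_a\ge t^{3/4}$. So $\Gamma=0$ on $G_t\cap\{\Theta\le t^{3/4}\}$. Since $\|\Gamma\|_{L^2}\le Ct$, the Cauchy–Schwarz inequality finishes the proof. ∎

*Proof of Theorem 1(d).* By telescoping, the value of any policy is

$$\varphi(T,B)-\mathbb E\sum_tL((t,B^t),a_t)-\mathbb E\varphi(0,B^0).$$

So $\varphi(T,B)$ bounds the optimal value, and

$$\text{Regret}\le C+\mathbb E\sum_tL((t,B^t),a_t).\tag{2}$$

A greedy action has $\hat x_a\ge\varepsilon t$ for a plan with $e_s(\hat x)=0$. Lemma 5 applies for all large $t$, so the sum is bounded.

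For the claim about fares $f$, we have $r_a=\sum_k\pi_{ak}f_k$. Up to scaling, the edge directions $y$ of the feasible polytopes form a finite set that does not depend on $b$. For each one with $\sum_ay_a\pi_a\ne0$, exclude the hyperplane $f\cdot\sum_ay_a\pi_a=0$. For the remaining fares, expected sales are constant along optimal edges, hence on the optimal set. Expected sales determine $\nu(x)$. ∎

## 6. Allocation With Distribution Learning

The controller now knows only the remaining budget and which actions are available. Under *full feedback* it sees a sample of every action in each period. Under *bandit feedback* it sees only the outcome of the action played. Several types can be handled by treating rules as actions.

In period $t$ put $k=T-t+1$. Let $n_a$ be the number of samples of $a$, and let $\hat r_a,\hat w_a$ be their averages, taken to be zero if $n_a=0$. Put

$$\rho_a=\sqrt{8\ln(k+1)/\max(1,n_a)}.$$

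**Learning RABBI.**

1. Solve the LP at $(t,B^t)$ over the available actions, with rewards $\hat r_a+\rho_a$ and consumptions $\hat w_{ai}-\rho_a$. Call the solution $\hat x$.
2. Play an action that maximizes $\hat x_a(\rho_a+t^{-1/4})$.

*Proof of Theorem 4.* Apply the sub-Gaussian tail bound and a union bound over sample sizes. With probability at least $1-Ck^{-3}$, every estimate is within $\rho_a$ of its mean. Failures therefore contribute $O(1)$ to (2). Assume there is no failure in the current period, and write $s=(t,B^t)$.

An unavailable action uses a resource with less than one unit left, so it has weight at most $C$ in a true optimal plan. Moving these weights to the null action gives a plan that is feasible in step 1, with optimistic value at least $P(s)-C$.

Thus $r\cdot\hat x\ge P(s)-C-2\sum_a\hat x_a\rho_a$, and $\hat x$ overdraws each resource by at most $2\sum_a\hat x_a\rho_a$. For the chosen action $a$, it follows that

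$$e_s(\hat x)+t^{3/4}\le C\sum_{a'}\hat x_{a'}(\rho_{a'}+t^{-1/4})\le C'\hat x_a(\rho_a+t^{-1/4}).$$

Lemma 5 applies unless $t\le C$ or $\rho_a\ge c$. The second exception requires $n_a\le C\ln(k+1)$. It occurs in $O(1)$ periods under full feedback and in $O(\log T)$ periods under bandit feedback. Each exception contributes at most $C$ to (2). ∎

The logarithmic order cannot be improved in general, since non-binding budgets give an ordinary bandit problem (Lai and Robbins 1985).

## 7. Concluding Remarks

Uniqueness is unnecessary for constant regret in pricing and probing. Under customer choice it can be replaced by genericity of the fares, but some condition must remain.

The characterization in Theorem 2(b) concerns classes of instances with given means and noise directions. For a single instance a gap remains. We do not decide every case in which all walls are balanced but neither (U) nor Definition 1 applies. We have also not optimized the constants, which grow as an instance approaches a harmful tie.

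## Appendix A. Proof of Theorem 2

**Lemma 6.** *For $t\ge1$, the optimal value from $(t,b)$ lies between $P(tp,b)-C\sqrt t$ and $P(tp,b)$.*

*Proof.* The expected action counts of any policy are feasible for the LP, which gives the upper bound.

For the lower bound, take an optimal $x$. For type $j$, attempt action $a$ with probability $x_a/(tp_j)$, and skip it if it is unavailable. Draw a consumption for every attempt, and let $H_i$ be the total drawn for resource $i$.

A skip requires that, for some $i$ with $w_{ai}>0$, the earlier draws already exceed $b_i-1$. The draws of resource $i$ in such attempts total at most $(H_i-b_i+1)^+$, whose mean is at most $1+\sqrt t$. Each of these draws has conditional mean at least $\min\{w_{ai}:w_{ai}>0\}$. So there are $O(\sqrt t)$ skips in expectation. ∎

**Part (a).** Let $F$ be the unbalanced wall, with edge $[\lambda,\lambda']$ and tie $y$. Put $v=\lambda-\lambda'$ and $\sigma_a^2=\operatorname{Var}(v\cdot\xi_a)$.

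The wall contains an action of each type. Otherwise the edge would be a ray along a type coordinate. So we can choose $x^0\ge0$ with support $F$ and $\sum_ox^0_om_o=(p,\bar b)$ for some $\bar b$. Set $B=T\bar b$. For small $\gamma>0$, both $x^\pm=x^0\pm\gamma y$ are nonnegative with support $F$.

Fix $x\in\{x^+,x^-\}$ and $\eta\in(0,1/2)$, and put $t_1=\lceil\eta T\rceil$. Let $X^t$ be $Tx$ minus the counts of actions played before period $t$. Run RABBI with an optimal solution nearest to $X^t$. We have

$$\hat s_t-\sum_oX^t_om_o=\sum_{u>t}\zeta_u.$$

Outside an event of probability $o(T^{-2})$, these sums all have norm at most $T^{2/3}$. Work on the complementary event, with $T$ large.

If $X^t\ge0$ is supported on $F$, it is optimal for its own right-hand side. By Hoffman's bound, the selected solution is then within $CT^{2/3}$ of $X^t$. So for $t>t_1$ the played action has $X^t_a\ge\varepsilon\eta T/2$. By induction, only actions of $F$ are played, and every coordinate of $X^{t_1}$ on $F$ is of order $T$.

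Every vertex other than $\lambda$ and $\lambda'$ is slack on some column of $F$. Hence $P(\hat s_{t_1})=\lambda\cdot\hat s_{t_1}-(v\cdot\hat s_{t_1})^+$. Taking expectations,

$$\mathbb E\Big[\sum_{t>t_1}r_{a_t}+P(\hat s_{t_1})\Big]=P(\hat s_T)-\mathbb E\Big(\sum_{t>t_1}v\cdot\zeta_t\Big)^++o(1).$$

Draw the outcomes of each action in advance. The count of action $a$ lies in $[Tx_a-t_1,Tx_a]$. By Doob's inequality, replacing the counts by $\lfloor Tx_a\rfloor$, and the number of arrivals by $T$, changes the last sum by $O(\sqrt{\eta T})$ in $L^1$.

Let $\sigma_0^2$ be the variance of the type coordinate $v_j$ when $j\sim p$. By the central limit theorem, the last expectation is

$$\sqrt{\frac{T}{2\pi}\Big(\sigma_0^2+\sum_ax_a\sigma_a^2\Big)}+O(\sqrt{\eta T})+o(\sqrt T),$$

where the $O$-constant does not depend on $\eta$.

The leading terms differ for $x^+$ and $x^-$. Let RABBI track the one with the larger variance. Compare it with the policy that tracks the other until $t_1$ and then acts optimally. By Lemma 6, the gap is at least $(c-C\sqrt\eta-o(1))\sqrt T$. Take $\eta$ small. ∎

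**Part (b).** Condition (A) depends only on the fixed data, so sufficiency is Theorem 1(c).

Suppose (A) fails for a face $F$, a tie $y$ and an action $a$ with $y_a\neq0$. The dual points tight on $F$ form a pointed polyhedron whose edge directions span $(\operatorname{span}F)^\perp$. So one edge direction $v$ has $\operatorname{Var}(v\cdot\xi_a)>0$.

If that edge were unbounded, we could orient $v$ so that $v\cdot m_o\ge0$ for all columns. The null and slack columns would give $v\ge0$. Then $v\cdot m_a=0$ would force $v\cdot\xi_a=0$ almost surely, a contradiction.

So the edge defines a wall containing $F$. If $\sum_{a'}y_{a'}\operatorname{Var}(v\cdot\xi_{a'})=0$, replace $W_a$ by $(W_a+w_a)/2$. This preserves the fixed data and makes the sum nonzero. Apply part (a). ∎

## Appendix B. Proof of Theorem 3

In both constructions each resource unit has a value, and a product's price is the total value of its units. The *loss* of a policy is the value of its unsold inventory. Regret is therefore a difference of expected losses. A menu is available when all its products are in stock. Prices can be rescaled to lie in $[0,1]$.

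**Part (a).** The resources are $1,1',2,2',3,4$. A unit of resource $4$ is worth $2$, and all other units are worth $1$. Fix a small $\kappa\le1/10$. Besides the null menu there are five menus:

- $\alpha_i$, for $i=1,2$, sells $\{3\}$ with probability $1-\kappa$, and each of $\{3,i\}$ and $\{3,i'\}$ with probability $\kappa/2$.
- $\beta_i$, for $i=1,2$, sells $\{i,i'\}$ surely.
- $\gamma$ sells $\{4,u,u'\}$, with $u\in\{1,1'\}$ and $u'\in\{2,2'\}$ independent and uniform.

For even $k$, take $T=15k$ and $B=(2k,2k,2k,2k,10k,k)$. Write $z_i=b_i-b_{i'}$. The final loss is at least $|z_1|+|z_2|+2b_4$.

*RABBI plays only $\alpha_1$ and $\alpha_2$ in the first $k$ periods.* Suppose it has done so for fewer than $k$ periods. Every menu uses $i$ and $i'$ equally in expectation, so the LP value is at most

$$b_3+2b_4+2\sum_i\min(b_i,b_{i'}).$$

This is attained by $x_{\alpha_1}=b_3$ and $x_\gamma=k$, followed by at most $4k$ uses of the $\beta_i$. Hence every optimal solution has $x_{\alpha_1}+x_{\alpha_2}=b_3>9k$ and $x_\gamma=k$. This leaves total weight $4k$ for the other menus, so the largest score belongs to some $\alpha_i$.

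*The loss of RABBI.* Let $Y_i$ be the value of $z_i$ after these $k$ periods. Its increments are symmetric, lie in $\{0,\pm1\}$, and are nonzero with conditional probability at most $\kappa$. Hence

$$\mathbb EY_1^2+\mathbb EY_2^2=\kappa k,\qquad\mathbb EY_i^4\le6\kappa^2k^2+\kappa k.$$

Draw $k$ outcomes of $\gamma$ in advance, and let $Q_i$ be their total effect on $z_i$. Then $Q_1,Q_2$ are independent $k$-step simple random walks, independent of $Y$. Let $Y_i'$ be the effect of later plays of $\alpha_i$.

Exactly $b_4$ of the drawn outcomes go unused, so the loss is at least $\sum_i|Y_i+Q_i+Y_i'|$. Given the first $k$ periods and the drawn outcomes, $Y_i'$ has mean zero. Jensen's inequality and the symmetry of $Q_i$ give

$$\mathbb E[\text{loss}]\ge\sum_i\mathbb E|Y_i+Q_i|=2\mathbb E|Q_1|+\sum_i\mathbb E(|Y_i|-|Q_i|)^+.$$

The local limit theorem gives $\mathbb P[|Q_i|<y]\ge cy/\sqrt k$ for $0<y\le\sqrt k$. Therefore

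$$\mathbb E(y-|Q_i|)^+\ge c\big(y^2k^{-1/2}-y^4k^{-3/2}\big)\qquad\text{for all }y\ge0.$$

So RABBI loses at least $2\mathbb E|Q_1|+c(\kappa-12\kappa^2)\sqrt k-o(1)$, with $c$ absolute.

*A better policy.* Play $\gamma$ for $k$ periods. Choose $i$ to maximize $|Q_i|$, and play $\alpha_i$ for $10k$ periods. This causes a stock-out with exponentially small probability. Then sell all remaining pairs, which takes at most $4k$ periods.

Let $Y$ be the effect of the $10k$ plays of $\alpha_i$. It is independent of $Q$, and $\mathbb EY^4\le600\kappa^2k^2+10\kappa k$. The expected loss is

$$2\mathbb E|Q_1|+\mathbb E\big(|Y|-\max_i|Q_i|\big)^++o(1).$$

For integers $y\ge1$ we have $\mathbb P[\max_i|Q_i|<y]\le Cy^2/k$. So the middle term is at most

$$C\,\mathbb E|Y|^3/k\le C\kappa^{3/2}\sqrt k+o(\sqrt k),$$

with $C$ absolute. For small fixed $\kappa$, the two losses differ by $\Omega(\sqrt k)$. ∎

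**Part (b).** We reduce from Exact Cover by 3-Sets, which is NP-complete (Garey and Johnson 1979). Take $3q$ elements and $m$ triples, with every element in some triple. Let $J$ be a power of two of order $m^3$, and let $k$ be a sufficiently large fixed power of $m$.

Create one resource with budget $k$ for each element. For each triple create $J$ pairs of resources, each resource with budget $3k$. All units are worth $1$. Besides the null menu there are two kinds of menus:

- For each element $e$ and triple $i\ni e$, a menu sells $e$ together with a uniformly random one of the $2J$ resources of triple $i$.
- For each pair, a menu sells that pair surely.

Set $T=3qk+3kmJ$. Both $N$ and $T$ are polynomial in $m$.

The imbalances within the pairs of triple $i$ follow a simple random walk $Z_i(u)$ on $\mathbb Z^J$. Here $u\le3k$ counts the plays of the first kind for that triple. Draw these walks in advance.

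For sums of i.i.d. centered variables distributed as $X$, the Wasserstein distance to the Gaussian of equal variance is at most $\mathbb E|X|^3/\mathbb EX^2$ (Goldstein 2010). Applied to each coordinate, this gives

$$\mathbb E\|Z_i(u)\|_1=\sqrt{2Ju/\pi}+O(J).$$

By the bounded-differences inequality, with probability at least $1-1/T$ every $\|Z_i(u)\|_1$ is within $O(\sqrt{k\log T})$ of its mean. Put $G=\sqrt{2Jk/\pi}$. Our choices of $J$ and $k$ ensure that

$$m\big(J+\sqrt{k\log T}\big)=o(G),\qquad\operatorname{poly}(N)\,T^{1/2-\beta}=o(G).$$

Charge each unsold element unit as one further step of the walk of a triple containing it. This changes the norm by at most the value of that unit. So, with probability at least $1-1/T$, any policy loses at least

$$G\Big(\min\sum_i\sqrt{n_i}-o(1)\Big).$$

The minimum is over the loads $n_i$ of fractional assignments of elements to triples containing them. By concavity, it is attained at an integral assignment.

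Now $\sqrt n=n/\sqrt3$ for $n\in\{0,3\}$, while $\sqrt n\ge n/\sqrt3+1/4$ for $n\in\{1,2\}$. So the minimum equals $q\sqrt3$ if an exact cover exists, and is at least $q\sqrt3+1/4$ otherwise.

If an exact cover exists, following it and then selling pairs has expected loss $G(q\sqrt3+o(1))$. A policy with the assumed regret has expected loss of the same form. By the high-probability lower bound and Markov's inequality, its realized loss is below $G(q\sqrt3+1/8)$ with probability $1-o(1)$.

If no exact cover exists, its realized loss exceeds that threshold with probability $1-o(1)$. One polynomial-time simulation therefore decides the instance. ∎
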